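\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\fall}[2]{{#1}^{\underline{#2}}}
\newcommand{\rise}[2]{{#1}^{\overline{#2}}}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}

\title{A Short Proof of Real-Rootedness and Gamma-Positivity\\
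for a Variation of the Morris Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Beck--Pixton formula for the Ehrhart polynomial of the Birkhoff polytope
contains a Morris-type constant term $h_n(t)$. Xin and Zhang conjectured that
the numerator $h_n^*(y)$ of its generating series is real-rooted, with
positive, palindromic, unimodal and ultra log-concave reduced coefficients.
Liu and Zhang proved this, together with strict gamma-positivity, by
constructing stable eigenfunctions of a Laplace--Beltrami operator. We give a
short elementary proof of their full theorem. Real-rootedness is obtained by
induction on a family of polynomials in one variable. A single integration by
parts gives a recurrence for the family, and this recurrence is composed of
linear fractional substitutions and falling-factorial multipliers, none of
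which can create a zero in the upper half-plane.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and preliminaries}

Fix $n\geq3$. The Birkhoff polytope consists of the doubly stochastic
$n\times n$ matrices. Its Ehrhart polynomial was written as a weighted sum of
constant terms by Beck and Pixton~\cite{BP}. Up to sign, one of these constant
terms is
\begin{equation}\label{eq:h}
h_n(t)=\CT_{x_2,\ldots,x_n}
\frac{(1-x_n)\prod_{i=2}^{n-1}x_i^{n-1}(x_i-x_n)}
{x_n^t\prod_{i=2}^{n}(1-x_i)^3\prod_{2\leq i<j\leq n}(x_i-x_j)^2},
\qquad t\in\NN,
\end{equation}
the expansion being taken in $\mathbb Q((x_2))\cdots((x_n))$. Xin and
Zhang~\cite{XZ} studied \eqref{eq:h} as a variation of the Morris constant
term~\cite{BV,Xin}, and showed that it is a polynomial in $t$ of degree
$(n-1)^2$. Put
\begin{equation}\label{eq:hstar}
h_n^*(y)=(1-y)^{(n-1)^2+1}\sum_{t\geq0}h_n(t)y^t .
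\end{equation}
We work with the parameters
\[
m=n-2,\qquad N=\left\lfloor\frac{(m+1)^2}{4}\right\rfloor,\qquad
e=\left\lfloor\frac{m^2}{4}\right\rfloor,
\]
which satisfy $2N+2e=m(m+1)$.

\begin{conjecture}[{Xin--Zhang \cite[Conjecture~5.1]{XZ}}]\label{conj}
The series $y^{-N}h_{m+2}^*(y)$ is a real-rooted polynomial of degree $2e$.
Its coefficients are positive integers and form a palindromic, unimodal and
ultra log-concave sequence.
\end{conjecture}

Ultra log-concavity refers to the inequalities \eqref{eq:newton} below. The
conjecture was settled by Liu and Zhang~\cite{LZ}, whose proof is the only one
we know of. Its difficult part is real-rootedness. They realize
$h_{m+2}^*$ through a specialization of a symmetric polynomial in $2m$
variables, and identify that polynomial as an eigenfunction of a
Laplace--Beltrami operator. They then prove that the eigenfunction is stable,
using an operator semigroup, Trotter's product formula, a spectral gap for the
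dominance order, and a limit in large time.

Let $\HH=\{x\in\CC:\im x>0\}$. A polynomial in $\CC[x]$ is \emph{stable} if it
vanishes nowhere in $\HH$; in particular it is not the zero polynomial. Only
this univariate notion is needed here. Falling and rising factorials are
denoted by
\[
\fall uk=u(u-1)\cdots(u-k+1),\qquad \rise uk=u(u+1)\cdots(u+k-1).
\]

\subsection{Main results}

Our aim is a simpler proof of the following theorem, which contains
Conjecture~\ref{conj}.

\begin{theorem}[{Liu--Zhang \cite[Theorem~1.4]{LZ}}]\label{thm:main}
Let $m\geq1$.
\begin{enumerate}
\item The numbers $\gamma_{m,0},\ldots,\gamma_{m,e}$ defined by the finite sum
\eqref{eq:gamma-formula} are positive integers, and
\begin{equation}\label{eq:gamma}
h_{m+2}^*(y)=y^N\sum_{j=0}^e\gamma_{m,j}\,y^j(1+y)^{2e-2j}.
\end{equation}
Hence $h_{m+2}^*(y)=y^NA_m(y)$, where $A_m(y)=\sum_{k=0}^{2e}a_{m,k}y^k$ has
positive integer coefficients. So $h_{m+2}^*$ has degree $N+2e$ and vanishes to
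order exactly $N$ at the origin.
\item All zeros of $A_m$ are real and negative.
\item We have $a_{m,k}=a_{m,2e-k}$ for $0\leq k\leq2e$, and
$0<a_{m,0}<a_{m,1}<\cdots<a_{m,e}$. Moreover,
\begin{equation}\label{eq:newton}
a_{m,k}^2\geq\frac{(k+1)(2e-k+1)}{k(2e-k)}\,a_{m,k-1}a_{m,k+1}
\qquad(1\leq k<2e).
\end{equation}
\end{enumerate}
In the case $m=1$ one has $h_3^*(y)=y$ and $A_1(y)=1$.
\end{theorem}

Our contribution is the proof of part (ii). We write the value of $h_{m+2}^*$
at a point of $\HH$ as a constant term, and insert one linear factor $z_i+x$
for each variable $z_i$. This gives a polynomial in $x$. We show that a
suitable simultaneous shift of the exponents acts on it by maps that preserve
stability (Proposition~\ref{prop:rec}), and we conclude by induction
(Theorem~\ref{thm:stable}). This argument replaces Sections~4 and~5
of~\cite{LZ}. It involves no multivariate stability, no theory of symmetric
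polynomials, and no limits. The two auxiliary theorems of~\cite{LZ} on the
Laplace--Beltrami operator are neither used nor reproved.

Several ingredients come from earlier work. The change of variables and the
flow formula for the gamma coefficients are due to Liu and Zhang, as is the
idea of placing $h_{m+2}^*$ inside a stable polynomial. Integration by parts
followed by symmetrization is Aomoto's method for the Selberg
integral~\cite{Aomoto}. Combined with the removal of one variable at boundary
values of the parameters, it was applied to the Morris constant term
in~\cite{BV,Xin}, and a similar technique gives the recursion for $h_n(t)$
in~\cite{XZ}. The closest precedent for our recurrence is the difference system
of Forrester and Ito~\cite{FI} for Selberg correlation integrals, and
Lemma~\ref{lem:relation} is a relation of the same kind as their three-term
relations. Lemma~\ref{lem:mult} is a classical consequence of the
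Hermite--Poulain argument; see \cite[Chapter~5]{RS} for this circle of ideas.
We prove all of these ingredients in the form in which we use them.

Sections~\ref{sec:ct} and~\ref{sec:gamma} are a condensed version of the
corresponding sections of~\cite{LZ}, and establish part (i).
Section~\ref{sec:mult} contains the multiplier lemma. In
Section~\ref{sec:stable} we derive the recurrence and finish the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:by} records the consequence for the
gamma polynomial.

\section{Constant terms}\label{sec:ct}

\subsection{Conventions}

Rational functions of $z_1,\ldots,z_\ell$ are expanded in the field
$\CC((z_1))\cdots((z_\ell))$. Write
$\Delta_\ell(z)=\prod_{1\leq i<j\leq\ell}(z_i-z_j)$, with empty products equal
to $1$. Its inverse square is expanded by means of
\begin{equation}\label{eq:edge}
(z_i-z_j)^{-2}=z_i^{-2}\sum_{f\geq0}(f+1)(z_j/z_i)^f\qquad(i<j).
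\end{equation}
The operators $\CT_z$ and $\Res_z$ take the coefficients of
$z_1^0\cdots z_\ell^0$ and $z_1^{-1}\cdots z_\ell^{-1}$, respectively. A partial
derivative $\partial_iF=\partial F/\partial z_i$ contains no term with
$z_i^{-1}$, so $\Res_z\partial_iF=0$.

\subsection{A constant term for the numerator}

\begin{proposition}\label{prop:ct}
For $m\geq1$,
\begin{equation}\label{eq:ct}
h_{m+2}^*(y)=\CT_z\frac{\prod_{i=1}^m(z_i+y)^m(z_i+1)^m}{\Delta_m(z)^2}.
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{eq:h}, rename $x_2,\ldots,x_{n-1},x_n$ as $x_1,\ldots,x_m,y$ and
cancel common factors. Then $h_{m+2}(t)$ is the coefficient of $y^t$ in the
power series
\[
\frac1{(1-y)^2}\CT_x\frac1{\Delta_m(x)^2}
\prod_{i=1}^m\frac{x_i^{m+1}}{(1-x_i)^3(x_i-y)}.
\]
Choose $1>\rho_1>\cdots>\rho_m>|y|$. All the expansions converge absolutely and
uniformly on the circles $|x_i|=\rho_i$, and therefore
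\[
\sum_{t\geq0}h_{m+2}(t)y^t=\frac1{(1-y)^2}\oint\cdots\oint
\frac1{\Delta_m(x)^2}\prod_{i=1}^m
\frac{x_i^m}{(1-x_i)^3(x_i-y)}\,\frac{\dd x_i}{2\pi\mathrm i}.
\]
Substitute $x_i=(z_i+y)/(z_i+1)$. We have
\[
\frac{x_i^m\,\dd x_i}{(1-x_i)^3(x_i-y)}
=\frac{(z_i+y)^m(z_i+1)^{2-m}}{(1-y)^3}\,\frac{\dd z_i}{z_i},
\qquad
x_i-x_j=\frac{(1-y)(z_i-z_j)}{(z_i+1)(z_j+1)}.
\]
The total exponent of $z_i+1$ is $(2-m)+2(m-1)=m$, and that of $1-y$ is
$-2-3m-m(m-1)=-(m+1)^2-1$. By \eqref{eq:hstar},
\[
h_{m+2}^*(y)=\oint\cdots\oint
\frac{\prod_{i=1}^m(z_i+y)^m(z_i+1)^m}{\Delta_m(z)^2}
\prod_{i=1}^m\frac{\dd z_i}{2\pi\mathrm i\,z_i}.
\]
The inverse map $x\mapsto(x-y)/(1-x)$ is holomorphic and injective on the unit
disc and sends $y$ to $0$. The new contours are thus positively oriented
circles around $0$, nested in the same order. The integrand is singular only
where $z_i=0$ or $z_i=z_j$. Starting with the innermost contour, we may
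therefore shrink them to circles centered at $0$ with $|z_1|>\cdots>|z_m|$.
There \eqref{eq:edge} converges, and the integral equals the right side of
\eqref{eq:ct}, which is a polynomial in $y$. The identity holds for all small
$y$, hence for power series.
\end{proof}

\section{The gamma coefficients}\label{sec:gamma}

Consider arrays of nonnegative integers $f_{ij}$ $(1\leq i<j\leq m)$ and
$a_i,b_i,c_i$ $(1\leq i\leq m)$. Such an array is \emph{admissible} if, for
every $i$,
\begin{equation}\label{eq:balance}
a_i+b_i+c_i=m,\qquad
2a_i+b_i=2(m-i)+\sum_{j>i}f_{ij}-\sum_{j<i}f_{ji}.
\end{equation}
For $0\leq j\leq e$, define
\begin{equation}\label{eq:gamma-formula}
\gamma_{m,j}=\sum_{\substack{(f,a,b,c)\text{ admissible}\\ c_1+\cdots+c_m=N+j}}
\ \prod_{i<k}(f_{ik}+1)\prod_{i=1}^m\frac{m!}{a_i!\,b_i!\,c_i!}.
\end{equation}
We call the summand the \emph{weight} of the array.

\begin{proposition}\label{prop:gamma}
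Each sum \eqref{eq:gamma-formula} is finite and nonempty, so that
$\gamma_{m,j}$ is a positive integer. For all $\sigma,s\in\CC$,
\begin{equation}\label{eq:two}
\CT_z\frac{\prod_{i=1}^m(z_i^2+\sigma z_i+s)^m}{\Delta_m(z)^2}
=\sum_{j=0}^e\gamma_{m,j}\,s^{N+j}\sigma^{2e-2j}.
\end{equation}
\end{proposition}

\begin{proof}
Expand the numerator by the trinomial theorem and the denominator by
\eqref{eq:edge}. The terms free of $z$ correspond to the admissible arrays.
Each contributes its weight times $\sigma^Bs^C$, where $B=\sum b_i$ and
$C=\sum c_i$.

Adding the second equation of \eqref{eq:balance} over the last $k$ indices
gives
\begin{equation}\label{eq:cut}
\sum_{i>m-k}(2a_i+b_i)+\sum_{i\leq m-k<j}f_{ij}=k(k-1)\qquad(1\leq k\leq m).
\end{equation}
Every $f_{ij}$ occurs in one of these equations, so there are finitely many
admissible arrays. Since $b_i+2c_i=2m-(2a_i+b_i)$, the case $k=m$ yields
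$B+2C=m(m+1)=2N+2e$. In particular $C\leq N+e$. Since
$c_i\geq m-(2a_i+b_i)$, equation \eqref{eq:cut} also yields $C\geq k(m+1-k)$,
and $k=\lfloor(m+1)/2\rfloor$ gives $C\geq N$. Writing $C=N+j$, we obtain
\eqref{eq:two}.

Finally, choose any integers $c_i$ with $\max(0,2i-m)\leq c_i\leq i$, and set
\[
f=0,\qquad a_i=c_i+m-2i,\qquad b_i=2(i-c_i).
\]
This array is admissible. The lower bounds on the $c_i$ add up to
$m+(m-2)+(m-4)+\cdots=N$, and the upper bounds add up to $m(m+1)/2=N+e$.
Raising the $c_i$ one unit at a time, we reach every value of $C$ from $N$ to
$N+e$.
\end{proof}

Taking $(\sigma,s)=(1+y,y)$ in \eqref{eq:two} and using
Proposition~\ref{prop:ct}, we obtain \eqref{eq:gamma}.

\section{A multiplier that preserves stability}\label{sec:mult}

Fix $\ell\geq0$. For integers $u,v\geq\ell$, let $\mathcal M_{u,v}$ be the
linear operator on polynomials of degree at most $\ell$ given by
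\[
\mathcal M_{u,v}\,x^k=\fall uk\,\fall v{\ell-k}\,x^k\qquad(0\leq k\leq\ell).
\]

\begin{lemma}\label{lem:mult}
If $P$ is stable and $\deg P\leq\ell$, then $\mathcal M_{u,v}P$ is stable.
\end{lemma}

\begin{proof}
Let $D=\dd/\dd x$. Suppose that $g$ is stable and nonconstant, with zeros
$\zeta_i$, and that $\im\rho\leq0$. For $x\in\HH$,
\[
\im\frac{g'(x)+\rho g(x)}{g(x)}=\sum_i\im\frac1{x-\zeta_i}+\im\rho<0 .
\]
So $(D+\rho)g$ is stable, and its degree is at least $\deg g-1$.

Write $P=\sum_kP_kx^k$. Up to a nonzero scalar, $P(-D)$ is the product of the
operators $D+\rho$ over the zeros $\rho$ of $P$, and there are at most $u$ of
them. Applying them one after another to $x^u$ shows that
\[
P(-D)\,x^u=x^u\sum_k\fall uk P_k\,(-1/x)^k
\]
is stable. As $x\mapsto-1/x$ is a bijection of $\HH$, the multiplier
$x^k\mapsto\fall ukx^k$ preserves stability. So does the reversal
$P(x)\mapsto x^\ell P(-1/x)$. Conjugating the multiplier
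$x^k\mapsto\fall vkx^k$ by this reversal gives
$x^k\mapsto\fall v{\ell-k}x^k$, and the lemma follows.
\end{proof}

\section{A family of stable polynomials}\label{sec:stable}

In this section we fix $w\in\HH$ and put $Q(z)=(z+w)(z+w+1)$. For integers
$\ell,p,r\geq0$, define
\begin{equation}\label{eq:G}
G_{\ell,p,r}(x)=\CT_z\frac1{\Delta_\ell(z)^2}
\prod_{i=1}^\ell z_i^{-p}\,Q(z_i)^r\,(z_i+x),
\qquad q=2r-2\ell-p+3 .
\end{equation}
This is a polynomial in $x$ of degree at most $\ell$, and $G_{0,p,r}=1$. The
integers $p$ and $q$ bound the orders of the poles at $z_\ell=0$ and at
$z_1=\infty$. We will lower $p$ and $q$ together until one of them is zero, at
which point a variable can be removed.

\subsection{Removing a variable}

\begin{lemma}\label{lem:boundary}
Let $\ell\geq1$. If $p=0$, then
$G_{\ell,0,r}(x)=Q(0)^r\,x\,G_{\ell-1,2,r}(x)$. If $q=0$, then
$G_{\ell,p,r}(x)=G_{\ell-1,p,r}(x)$.
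\end{lemma}

\begin{proof}
If $p=0$, the expansion in \eqref{eq:G} has no negative powers of $z_\ell$, and
its constant term in $z_\ell$ is found by setting $z_\ell=0$. This leaves the
factor $Q(0)^rx\prod_{i<\ell}z_i^{-2}$.

The factors involving $z_1$ have the product
\[
z_1^{-p}Q(z_1)^r(z_1+x)\prod_{j>1}(z_1-z_j)^{-2}
=z_1^q\,\bigl(1+\text{terms with negative powers of }z_1\bigr).
\]
If $q=0$, its constant term in $z_1$ is $1$.
\end{proof}

\subsection{Integration by parts}

Let $\ell\geq1$, and consider the symmetric function
$W=\Delta_\ell(z)^{-2}\prod_iz_i^{-p}Q(z_i)^r$. For a rational function $\phi$,
set
\[
\langle\phi\rangle=\frac1{\ell!}\sum_{\pi\in\mathfrak S_\ell}
\Res_z\bigl(W\,\phi(z_{\pi(1)},\ldots,z_{\pi(\ell)})\bigr).
\]
Permuting the variables of $\phi$ does not change $\langle\phi\rangle$, and
$\langle\phi\rangle=\Res_z(W\phi)$ when $\phi$ is symmetric. Also
$\langle W^{-1}\partial_1(W\phi)\rangle=0$, because each term of this average
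is the residue of a partial derivative.

Fix $x\in\CC$, and introduce the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
j&0&1&2&3\\\hline
g_j(z)&1&1/z&1/(z+w)&1/(z+w+1)\\
\alpha_j&-q&-p&r&r\\
\xi_j&1&x&x+w&x+w+1
\end{array}
\]
For $\bk=(k_0,k_1,k_2,k_3)\in\NN^4$ with sum $\ell$, let
\[
I(\bk)=\langle g_{j_1}(z_1)\cdots g_{j_\ell}(z_\ell)\rangle,
\]
where each index $j$ occurs $k_j$ times among $j_1,\ldots,j_\ell$. The unit
vectors of $\NN^4$ are denoted by $\be_0,\ldots,\be_3$.

\begin{lemma}\label{lem:relation}
If $\bk\in\NN^4$ has sum $\ell-1$, then
$\displaystyle\sum_{j=0}^3(\alpha_j-k_j)\,\xi_j\,I(\bk+\be_j)=0$.
\end{lemma}

\begin{proof}
Let $\phi=\prod_{i=2}^\ell g_{j_i}(z_i)$, where each $j$ occurs $k_j$ times,
and abbreviate $I_j=I(\bk+\be_j)=\langle g_j(z_1)\phi\rangle$. We have
\[
\frac{\partial_1W}W=\sum_{j=1}^3\alpha_jg_j(z_1)-\sum_{i=2}^\ell\frac2{z_1-z_i},
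\qquad (x-z)g_j(z)=\xi_jg_j(z)-1\quad(j\geq1).
\]
Hence the identity $\langle W^{-1}\partial_1((x-z_1)W\phi)\rangle=0$ reads
\begin{equation}\label{eq:parts}
(p-2r-1)I_0+\sum_{j=1}^3\alpha_j\xi_jI_j
=\sum_{i=2}^\ell\left\langle\frac{2(x-z_1)}{z_1-z_i}\,\phi\right\rangle.
\end{equation}
Take the $i$th term on the right, and let $j=j_i$. Averaging over the exchange
of $z_1$ and $z_i$ replaces its factor $2(x-z_1)g_j(z_i)/(z_1-z_i)$ by
\[
\frac{(x-z_1)g_j(z_i)-(x-z_i)g_j(z_1)}{z_1-z_i}
=\xi_j\,g_j(z_1)g_j(z_i)-g_j(z_1)-g_j(z_i).
\]
For $j=0$, both sides of this identity equal $-1$. For $g_j(z)=1/(z+s)$, both
equal $(x-s-z_1-z_i)g_j(z_1)g_j(z_i)$. So the $i$th term is $\xi_jI_j-2I_0$,
and the right side of \eqref{eq:parts} is
\[
\sum_{j=0}^3k_j\xi_jI_j-2(\ell-1)I_0 .
\]
The lemma follows, since $p-2r-1+2(\ell-1)=-q=\alpha_0\xi_0$.
\end{proof}

\subsection{The recurrence}

\begin{proposition}\label{prop:rec}
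Let $\ell,p,r\geq1$. Define $U_k$ and $V_k$ by
\[
G_{\ell,p,r}(x)=\sum_{k=0}^\ell U_kx^k,\qquad
V(x):=(1+x)^\ell\,G_{\ell,p-1,r-1}\Bigl(w+\frac x{1+x}\Bigr)
=\sum_{k=0}^\ell V_kx^k .
\]
Then
\begin{equation}\label{eq:rec}
\sum_{k=0}^\ell\rise pk\,\rise q{\ell-k}\,U_k\,x^k
=\sum_{k=0}^\ell\fall rk\,\fall r{\ell-k}\,V_k\,(x+w)^k(x+w+1)^{\ell-k}.
\end{equation}
\end{proposition}

\begin{proof}
We convert the constant terms to residues by dividing by $z_1\cdots z_\ell$.
From
\[
\frac{z+x}z=g_0(z)+xg_1(z),\qquad
\frac{(1+x)(z+w)+x}{Q(z)}=xg_2(z)+g_3(z),
\]
we get $G_{\ell,p,r}(x)=\langle\prod_i(g_0(z_i)+xg_1(z_i))\rangle$ and
$V(x)=\langle\prod_i(xg_2(z_i)+g_3(z_i))\rangle$. Thus
\[
U_k=\binom\ell kI(\ell-k,k,0,0),\qquad V_k=\binom\ell kI(0,0,k,\ell-k).
\]
Define a linear functional $\Lambda$ on the forms of degree $\ell$ in
$X_0,X_1,X_2,X_3$ by
\[
\Lambda\bigl(X_0^{k_0}X_1^{k_1}X_2^{k_2}X_3^{k_3}\bigr)
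=I(\bk)\prod_{j=0}^3\alpha_j^{\underline{k_j}}\,\xi_j^{k_j}.
\]
Since $\fall\alpha{k+1}=(\alpha-k)\fall\alpha k$, Lemma~\ref{lem:relation}
shows that $\Lambda$ vanishes on every form divisible by $X_0+X_1+X_2+X_3$.
Consequently
\[
\Lambda\bigl((-X_0-X_1)^\ell\bigr)=\Lambda\bigl((X_2+X_3)^\ell\bigr).
\]
Expanding both powers and using $(-1)^k\fall{(-u)}k=\rise uk$ gives
\eqref{eq:rec}.
\end{proof}

\begin{theorem}\label{thm:stable}
If $\ell,p,r\geq0$ and $q\geq0$, then $G_{\ell,p,r}$ is stable. If in addition
$p,q\geq1$, then $G_{\ell,p,r}(0)\neq0$.
\end{theorem}

\begin{proof}
We use induction on $\ell+r$. The case $\ell=0$ is clear, so let $\ell\geq1$.
If $p=0$ or $q=0$, apply Lemma~\ref{lem:boundary} and note that $Q(0)\neq0$.
The induction hypothesis is available because the new value of $q$ is $q$ in
the first case and $2$ in the second.

Now let $p,q\geq1$. Then $2r=2\ell+p+q-3\geq2\ell-1$, so $r\geq\ell$. Passing
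to $(\ell,p-1,r-1)$ lowers $q$ by one, and hence $G_{\ell,p-1,r-1}$ is stable
by induction. The map $x\mapsto x/(1+x)$ sends $\HH$ into itself, and
$w\in\HH$. Therefore the polynomial $V$ of Proposition~\ref{prop:rec} is
stable. By Lemma~\ref{lem:mult}, so is $\mathcal M_{r,r}V$.

Let $S(x)$ be the left side of \eqref{eq:rec}. That identity says
\[
S(x)=(x+w+1)^\ell\,(\mathcal M_{r,r}V)\Bigl(\frac{x+w}{x+w+1}\Bigr).
\]
If $\im x\geq0$, then $x+w\in\HH$, and so $S(x)\neq0$. Thus $S$ is stable and
$S(0)\neq0$. The latter gives $G_{\ell,p,r}(0)=U_0\neq0$. Finally,
\[
\fall{(q+\ell-1)}k\,\rise q{\ell-k}=\rise q\ell,\qquad
\fall{(p+\ell-1)}{\ell-k}\,\rise pk=\rise p\ell,
\]
so that
\[
\mathcal M_{q+\ell-1,\,p+\ell-1}\,S=\rise p\ell\,\rise q\ell\,G_{\ell,p,r}.
\]
Both subscripts of $\mathcal M$ are at least $\ell$. A second application of
Lemma~\ref{lem:mult} shows that $G_{\ell,p,r}$ is stable.
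\end{proof}

\subsection{Proof of the main theorem}

We use Newton's inequalities \cite[Theorem~51]{HLP}: if a real polynomial
$\sum_{k=0}^dP_ky^k$ of degree $d$ has only real zeros, then
\begin{equation}\label{eq:N}
P_k^2\geq\frac{(k+1)(d-k+1)}{k(d-k)}\,P_{k-1}P_{k+1}\qquad(1\leq k<d).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:gamma} proved \eqref{eq:gamma} with positive integers
$\gamma_{m,j}$. It follows that
\[
a_{m,k}=\sum_{j=0}^e\gamma_{m,j}\binom{2e-2j}{k-j}\qquad(0\leq k\leq2e).
\]
As a function of $k$, each summand is nonnegative, symmetric about $e$, and
weakly increasing for $k\leq e$. The summand with $j=0$ is positive, and is
strictly increasing for $0\leq k\leq e$. This proves (i) and the first sentence
of (iii). For $m=1$, equation \eqref{eq:ct} gives $h_3^*(y)=y$.

To prove (ii), let $y\in\HH$ and take $w=y/(1-y)\in\HH$. Then
\[
Q(z)=z^2+\sigma z+s,\qquad\text{where }\ \sigma=(w+1)(1+y),\quad s=(w+1)^2y.
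\]
By \eqref{eq:G}, \eqref{eq:two} and \eqref{eq:gamma},
\[
G_{m,1,m}(0)=\CT_z\frac{\prod_{i=1}^mQ(z_i)^m}{\Delta_m(z)^2}
=(w+1)^{2N+2e}\,h_{m+2}^*(y).
\]
Here $p=1$ and $q=2$, so this number is nonzero by Theorem~\ref{thm:stable}.
Hence $A_m$ has no zero in $\HH$. Its coefficients are real, so all its zeros
are real; they are positive, so all its zeros are negative. Finally,
\eqref{eq:newton} is \eqref{eq:N} for $A_m$.
\end{proof}

\section{By-products}\label{sec:by}

Let $\Gamma_m(s)=\sum_{j=0}^e\gamma_{m,j}s^j$. We recover
\cite[Corollary~6.2]{LZ} by the same substitution as there.

\begin{corollary}
All zeros of $\Gamma_m$ are real and negative. In particular, its coefficients
satisfy \eqref{eq:N} with $d=e$.
\end{corollary}

\begin{proof}
Let $\Gamma_m(s)=0$. Then $s\neq0$, so the equation $y=s(1+y)^2$ has a solution
$y\in\CC$, necessarily different from $-1$. By \eqref{eq:gamma},
$A_m(y)=(1+y)^{2e}\Gamma_m(s)=0$. Hence $y<0$, and $s=y/(1+y)^2<0$.
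\end{proof}

Lemma~\ref{lem:boundary} and Proposition~\ref{prop:rec} also compute
$h_{m+2}^*$ without enumerating flows. For example, when $m=2$ we have
$G_{1,2,1}(x)=x+2w+1$, and so $G_{2,0,1}(x)=w(w+1)\,x\,(x+2w+1)$. For
$(\ell,p,r)=(2,1,2)$ this gives
\[
V(x)=w(w+1)\bigl((w+1)x+w\bigr)\bigl((3w+2)x+3w+1\bigr).
\]
Setting $x=0$ in \eqref{eq:rec} yields $G_{2,1,2}(0)=w^2(w+1)^2(6w^2+6w+1)$.
Thus $h_4^*(y)=y^2(1+4y+y^2)$ and $\Gamma_2(s)=1+2s$, in agreement
with~\cite{LZ}.

\end{document}
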